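\documentclass[twocolumn,pra,aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{Laser cooling of a two-component Fermi gas to the loss limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how cold Raman cooling can keep a two-component Fermi gas, using
the kinetic equations of a large trap in the {\it festina lente} regime. Let
$x$ be the ratio of the background loss rate to the spontaneous emission rate.
For a thermalized gas in a harmonic trap, no pulse sequence maintains $T/T_F$
below a constant times $x^{2/9}$. We prove that a single Raman frequency in a
box trap maintains $T/T_F=O(\sqrt{x\ln(1/x)})$ at any fixed collision rate, if
the metastable level holds a Fermi sea one photon recoil smaller than that of
the ground state. Only the logarithmic factor can be improved by another
protocol. Without losses the temperature tends to zero at least as fast as $1/t$.
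\end{abstract}

\maketitle

Many of the phases predicted for atomic Fermi gases lie below the temperatures
reached so far, which are a few percent of the Fermi temperature $T_F$. A recent
experiment reports $0.024\,T_F$ \cite{Karpov}. Pauli blocking slows the cooling,
while each atom lost to the background gas leaves a hole that heats the sample
\cite{Timmermans}. For sympathetic cooling by an ideal condensate, Carr, Bourdel,
and Castin found numerically that the lowest $T/T_F$ scales as the power $0.44$
of the ratio of loss rate to collision rate \cite{Carr}. For laser cooling in the
{\it festina lente} (FL) regime \cite{FL}, Idziaszek, Santos, Baranov, and
Lewenstein obtained $0.008\,T_F$ in Monte Carlo simulations of a harmonically
trapped two-component gas \cite{ISBL,ISBL2}. Later proposals use dark states in a
lattice \cite{Griessner} or the Pauli narrowing of a Doppler line \cite{Onofrio}.
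To our knowledge, the best possible scaling of a laser-cooled Fermi gas with the
loss rate has not been established.

In this paper we find this scaling, up to a logarithm, and give a scheme that
attains it. Let $\gamma_{\rm bg}$ be the loss rate, $\gamma$ the effective
spontaneous emission rate, and $x=\gamma_{\rm bg}/\gamma$. We show that the
harmonic, thermalized setting of Ref.~\cite{ISBL} is limited, for large atom
numbers, to $T/T_F\gtrsim x^{2/9}$. Our scheme maintains
$T/T_F\lesssim\sqrt{x\ln(1/x)}$, and every protocol obeys
$T/T_F\gtrsim\sqrt x$. The upper bound is proved for the nonlinear kinetic
equations, without assuming a thermal distribution.

The difficulty in laser cooling a degenerate gas is that a decaying atom finds
few holes below the Fermi surface and many empty states above it. We avoid this
by storing atoms in metastable states from which the recoil can reach the Fermi
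surface but cannot cross it. These atoms decay only when there is a hole to fill.
Pauli blocking of emission is well known \cite{Busch,Blocking}, and Shuve and
Thywissen noted that it can be complete between imbalanced Fermi seas
\cite{Shuve}. Here the two seas are held exactly at the threshold of complete
blocking, where every excitation can still relax.

Each component has a ground state $|g\rangle$ and a metastable state
$|e\rangle$. They are coupled by Raman pulses, and $|e\rangle$ is repumped to
$|g\rangle$ with rate $\gamma$ and recoil $k$. As in Ref.~\cite{ISBL}, we neglect
reabsorption and use the ergodic approximation, in which occupations depend only
on energy. Unlike that work, we illuminate both components in the same way, keep
the population of $|e\rangle$ in the equations, and use a box trap \cite{Box} of
depth $U$. Raman and repumping pulses alternate \cite{Kasevich}, and all rates
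are averages over this cycle. As in Ref.~\cite{Carr}, we use Boltzmann equations
in the thermodynamic limit, with negligible pulse bandwidth. We set
$\hbar=k_B=2m=1$ and omit the factor $1/4\pi^2$ from densities, so that the
density of states at kinetic energy $\epsilon$ is $\sqrt\epsilon$.

An atom with momentum $p$ in a random direction has, after emission, a kinetic
energy distributed uniformly on $[(p-k)^2,(p+k)^2]$. The Raman pulses have
detuning $-\Delta$, Rabi frequency $\Omega$, and momentum transfer
$q=\sqrt\Delta$. This choice of $q$ makes the resonance accessible for every
$\epsilon>\Delta$. The golden rule then gives the excitation rate
$W/\sqrt\epsilon$, with $W=\pi\Omega^2/8q$. The occupations, which are the same
for both components, obey
\begin{align}
\sqrt\epsilon\,\dot f_g(\epsilon)={}&
\frac{\gamma}{4k}[1-f_g(\epsilon)]\int K f_e(\epsilon')\,d\epsilon'\nonumber\\
&+W\theta(\epsilon-\Delta)[f_e(\epsilon-\Delta)-f_g(\epsilon)]\nonumber\\
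&+I_g-\gamma_{\rm bg}\sqrt\epsilon\,f_g(\epsilon),\label{kg}\\
\sqrt{\epsilon'}\,\dot f_e(\epsilon')={}&
-\frac{\gamma}{4k}f_e(\epsilon')\int K[1-f_g(\epsilon)]\,d\epsilon\nonumber\\
&+W[f_g(\epsilon'+\Delta)-f_e(\epsilon')]\nonumber\\
&+I_e-\gamma_{\rm bg}\sqrt{\epsilon'}f_e(\epsilon').\label{ke}
\end{align}
Here $K=1$ if $|\sqrt{\epsilon'}-k|\le\sqrt\epsilon\le\sqrt{\epsilon'}+k$, and
$K=0$ otherwise. The terms $I_{g,e}$ describe elastic $s$-wave collisions
between any two different internal states. Their rate density is \cite{Ergodic}
\begin{equation}
\nu\min_i\sqrt{\epsilon_i}\;f_1f_2(1-f_3)(1-f_4)\,
\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4),
\label{coll}
\end{equation}
with $\nu$ proportional to the squared scattering length. Atoms that acquire a
kinetic energy above $U$ escape. If $J$ is the escape rate per volume, the
density $n$ of one component obeys $\dot n=-\gamma_{\rm bg}n-J$.

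The cooling protocol consists in locking the detuning to the density. We define
two Fermi momenta $p_g,p_e$ and choose $\Delta$ by
\begin{equation}
p_g-p_e=k,\quad n=\tfrac23(p_g^3+p_e^3),\quad \Delta=p_g^2-p_e^2 .
\label{match}
\end{equation}
Let $\beta=p_g/p_e$, $\mu_\sigma=p_\sigma^2$ for $\sigma=g,e$, and $T_F=\mu_g$.
We measure energies from the respective Fermi level, $v=\epsilon-\mu_\sigma$,
and write
\[
\rho_\sigma=\sqrt{\mu_\sigma+v},\qquad
d_\sigma=f_\sigma-\theta(-v)=d_\sigma^+-d_\sigma^- ,
\]
where $d_\sigma^+\ge0$ describes particles ($v>0$) and $d_\sigma^-\ge0$
describes holes ($v<0$). Raman transitions conserve $v$. Emission takes an atom
from energy $v$ to an energy $w$ in the range
\begin{equation}
y(v)-4k\rho_e\le w\le y(v)\equiv v+2k(\rho_e-p_e).
\label{edge}
\end{equation}
The function $y$ is increasing and concave, with $y(0)=0$ and $y'(0)=\beta$.
Hence the two filled seas form a dark state. As in Ref.~\cite{Carr}, we define
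the temperature through the energy,
\begin{equation}
E=\sum_\sigma\int\rho_\sigma|v|\,|d_\sigma|\,dv
\equiv\frac{\pi^2}{6}(p_g+p_e)T^2 .
\label{Tdef}
\end{equation}
For $T\ll T_F$ this is the temperature that the gas would reach by equilibrating.

Our main result is the following. Take $p_g=1$ initially, and fix $k<1/2$,
$U>1$, $W/\gamma>0$, and $\nu/\gamma\ge0$. Fix also $\beta_0$ with
$\beta(0)<\beta_0<2$, and consider the times at which $\beta\le\beta_0$. There
are constants $\tau_*>0$ and $C$, independent of $x$, such that for small $x$
every solution of Eqs.~(\ref{kg})--(\ref{match}) with $T(0)\le\tau_*T_F$ satisfies
\begin{equation}
T/T_F\le C\left[(\gamma t)^{-1}+x^{1/3}\right].
\label{R1}
\end{equation}
Let $\langle\cdot\rangle$ denote the average over any time window that starts
after $\gamma t=x^{-1/3}$ and has a length $t_w$ with
$x^{-2/3}\ll\gamma t_w\ll x^{-1}$. Then, as $x\to0$,
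\begin{align}
\left\langle (T/T_F)^2\right\rangle&\le
\left[\kappa^2+C\frac{\nu}{\gamma}+o(1)\right]x\ln\frac1x ,\label{R2}\\
\kappa^2&=\frac{8}{\pi^2}\,
\frac{(1-\beta^{-1})(1+\beta^{-3})}{\beta(1-\ln\beta)},\label{kappa}
\end{align}
and the additional loss is bounded by
\begin{equation}
\langle J\rangle\le\left[\frac25+o(1)\right]\frac{T_F}{U-T_F}\,\gamma_{\rm bg}n .
\label{R3}
\end{equation}
For $U=5T_F$ the right-hand side is a tenth of the background loss.

The mechanism behind Eq.~(\ref{R2}) is as follows. A hole at depth $|w|$ is
filled at a rate of order $\gamma|w|/T_F$. This leaves a hole in the $e$ sea at
a depth below $|w|/\beta$, which the Raman pulses return to the $g$ sea. Holes
thus rise geometrically, and each octave of depth stores an energy of order
$xnT_F$. Collisions have a rate proportional to $w^2$ and cannot compete near
the surface. The proof must also control the blocking of excitations by one
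another, and the emissions with $v<w\le y(v)$, which heat the gas.

We begin with some elementary estimates. We choose the unit of time so that
$\gamma=4k$, and thus $\gamma_{\rm bg}=4kx$. Constants $c,C>0$, and those
implied by $\lesssim$, depend only on the fixed parameters. They can be chosen
uniformly for bounded $\nu$. For $j=1,2$ define
\begin{align*}
M_j&=\int|v|^j(\rho_g|d_g|+|d_e|)\,dv,\\
D&=\int(|d_g|+|d_e|)\,dv,\\
Z&=\int\rho_ed_e\,dv=-\int\rho_gd_g\,dv .
\end{align*}
The last equality follows from Eq.~(\ref{match}). Since $|d_\sigma|\le1$, for
any $r>0$ we have $M_1\lesssim r^2+M_2/r$. Also $D\lesssim r+E/r$, because
$\rho_\sigma|v|\ge r$ outside a set of measure $O(r)$. Optimizing over $r$ and
using the Cauchy-Schwarz inequality, we obtain
\begin{equation}
E\lesssim M_1\lesssim M_2^{2/3},\quad M_1^2\lesssim DM_2,\quad
|Z|\lesssim D\lesssim\sqrt E .
\label{elem}
\end{equation}
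The range of $v$ is bounded, so in addition $M_2\lesssim M_1\lesssim D$.

In a collision the four numbers $v_1,v_2,-v_3,-v_4$ sum to zero. Let $s\ge0$ be
the largest. Its occupation factor in Eq.~(\ref{coll}) is $|d|$, its momentum
bounds $\min_i\sqrt{\epsilon_i}$, and the other three numbers range over a
triangle of area $8s^2$. The total collision rate is therefore $O(\nu M_2)$.
Equation~(\ref{coll}) also shows that collisions fill or empty any given state
at a rate $O(\nu)$. An escape requires either a collision or an $e$ atom with
$v\ge(U-1)/\beta$. Consequently
\begin{equation}
J\lesssim M_2,\qquad
\sum_\sigma p_\sigma|\dot\mu_\sigma|=\gamma_{\rm bg}n+J\lesssim x+M_2 .
\label{drift}
\end{equation}

Next we derive a balance for $X=\sum_\sigma\int\rho_\sigma\psi|d_\sigma|\,dv$.
The weight $\psi$ is even, Lipschitz, and nondecreasing in $|v|$, with
$\psi(0)=0$. Raman transitions conserve $X$, apart from escapes. In the emission
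term we insert $f_e=\theta(-v)+d_e$ and $1-f_g=\theta(w)-d_g$, and use $K=0$
for $v<0<w$. This gives
\begin{align}
\dot X\le{}&-\int\lambda_+d_e^+\,dv-\int\lambda_-d_g^-\,dw+Q+\dot X_{\rm coll}
\nonumber\\
&-J\psi(U-T_F)+\gamma_{\rm bg}\sum_\sigma\int_{v<0}\rho_\sigma\psi\,dv
\nonumber\\
&+\sum_\sigma|\dot\mu_\sigma|\int\rho_\sigma\psi'd_\sigma^+\,dv .
\label{bal}
\end{align}
The last term comes from the motion of the Fermi levels, and
\begin{align*}
\lambda_+(v)&=\int_{w>0}K[\psi(v)-\psi(w)]\,dw,\\
\lambda_-(w)&=\int_{v<0}K[\psi(w)-\psi(v)]\,dv\ \ge0,\\
Q&=\iint K\Big\{(d_e^+d_g^+-d_e^-d_g^-)[\psi(v)-\psi(w)]\\
&\hspace{4.5em}-d_e^+d_g^-[\psi(v)+\psi(w)]\Big\}\,dv\,dw .
\end{align*}
In $Q$ the argument of $d_e$ is $v$ and that of $d_g$ is $w$.

The first part of $Q$ describes mutual blocking and can be as large as the
linear terms. It is compensated by the second part, which describes
particle-hole annihilation. To see this, call an energy {\it near} if
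$|v|\le v_0$, and write $\int'$ for an integral over near energies. We choose
$v_0$ so small that $\rho_g,\rho_e\ge c$ at near energies and $K=1$ for all
near pairs with $w<0<v$. Since $p_e-k=(2-\beta)p_e\ge c$, we may also assume
that a near $e$ state couples only to $g$ states with $\rho_g\ge c$. Coupled
pairs that are not both near then contribute $O(\psi_{\max}DM_2)$ to $Q$. For
near pairs we drop the subtracted $\psi$ in each blocking term and obtain the
upper bound
\[
\Big(\int'\psi d_e^+\Big)\int'd_g-\Big(\int'\psi d_g^-\Big)\int'd_e .
\]
The two signed integrals are controlled by the atom number:
\begin{equation}
\int'd_e=\frac{Z}{p_e}+O(M_1),\quad \int'd_g=-\frac{Z}{p_g}+O(M_1).
\label{signed}
\end{equation}
Therefore
\begin{equation}
Q\le C\left[X(|Z|+M_1)+\psi_{\max}DM_2\right].
\label{Q}
\end{equation}
The same splitting, with $(\int'|d_\sigma|)^2\lesssim M_1$, shows that the total
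emission rate is $O(M_1)$. Integrating Eq.~(\ref{ke}) and using
Eqs.~(\ref{drift}) and (\ref{signed}), we find
\begin{equation}
\dot Z=-W(p_g^{-1}+p_e^{-1})Z+O(M_1+x).
\label{Z}
\end{equation}

We now take $\psi=|v|$, so that $X=E$ and $\dot X_{\rm coll}=0$. If the lower
end of the range (\ref{edge}) is negative, then
$\lambda_+=y(v-y/2)\ge(1-\beta/2)v^2$, because $v\le y\le\beta v$. Otherwise
$\lambda_+=8k^2p_e\rho_e$. In both cases $\lambda_+\ge cv^2$. The function
$\lambda_-$ is continuous and positive inside the sea. It behaves as
$(\beta^{-1}-\beta^{-2}/2)w^2$ at the surface and is proportional to $\rho_g$ at
the bottom, so $\lambda_-\ge c\rho_gw^2$. With
$M_a=\int v^2(d_e^++\rho_gd_g^-)\,dv$, Eqs.~(\ref{elem})--(\ref{Q}) yield
\[
\dot E\le-cM_a+C(|Z|M_1+DM_2+x).
\]
Only $e$ particles and $g$ holes enter $M_a$. To include the other excitations,
consider $Y=\int v^2(\rho_ed_e^++\rho_gd_g^-)\,dv\lesssim E$. The Raman pulses
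feed $Y$ at the rate $W\int v^2(d_g^++d_e^-)\,dv\ge c(M_2-M_a)$. All processes
together deplete it at a rate $O(M_a)$, and the motion of the Fermi levels
contributes $O((x+M_2)M_1)$. Thus
\[
\dot Y\ge cM_2-C(M_a+DM_2+x).
\]
For a small constant $\zeta>0$, the function $\Phi=E-\zeta Y+Z^2$ lies between
$cE$ and $CE$. We combine the last two inequalities with Eq.~(\ref{Z}) and use
$|Z|M_1\le\eta Z^2+M_1^2/\eta$ with small $\eta$. The result is
$\dot\Phi\le-c(M_2+Z^2)+C(DM_2+x)$. Since $D\lesssim\sqrt\Phi$, the term $DM_2$
can be absorbed whenever $\Phi$ is below some constant $\Phi_*$. There,
\begin{equation}
\dot\Phi\le-c(M_2+Z^2)+Cx\le-c'\Phi^{3/2}+Cx .
\label{lyap}
\end{equation}
For small $x$ the region $\Phi\le\Phi_*$ is invariant, which fixes $\tau_*$.
Integration gives $\Phi\lesssim t^{-2}+x^{2/3}$, and this is Eq.~(\ref{R1}).
It also gives $\int_0^tJ\,dt'\lesssim\tau_*^2+xt$. For small $\tau_*$ the
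condition $\beta\le\beta_0$ therefore holds for a time of order
$1/\gamma_{\rm bg}$.

Within an averaging window, Eqs.~(\ref{elem}) and (\ref{lyap}) imply
\begin{equation}
E\lesssim x^{2/3},\quad D\lesssim x^{1/3},\quad
\langle M_2+Z^2\rangle\lesssim x .
\label{window}
\end{equation}
By Eq.~(\ref{drift}), $n$ and $\beta$ change only by $o(1)$ during the window.
By the Cauchy-Schwarz inequality, the right-hand side of Eq.~(\ref{Q}) with
$\psi=|v|$ has average $o(x)$. The last term of Eq.~(\ref{bal}) and the boundary
term $E/t_w$ are also $o(x)$ on average. The background term is at most
$\frac25\gamma_{\rm bg}nT_F$. Averaging Eq.~(\ref{bal}) thus proves
Eq.~(\ref{R3}).

To obtain Eq.~(\ref{R2}) we apply the balance again, with
\[
\psi(v)=\max\{0,\ln(|v|/a)\},\quad a=\sqrt x,\quad L=\ln(1/a).
\]
We have $\psi(v)\ge\ln(v/a)$, and the excess of $\psi(w)$ over $\ln(w/a)$
integrates to $a$. Hence, for $v,\alpha>0$,
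\begin{equation}
\int_0^{\alpha v}[\psi(v)-\psi(w)]\,dw\ge\alpha(1-\ln\alpha)v-a .
\label{logint}
\end{equation}
At near energies, $\lambda_+$ and $\lambda_-$ equal this integral with
$\alpha=\beta$ and $\alpha=1/\beta$, up to $O(v^2)$. The error is uniform in
$a$, since $|\psi(v)-\psi(w)|\le|\ln|v/w||$. For the same reason $\lambda_+$ is
uniformly bounded at all other energies. The smaller of the two coefficients in
Eq.~(\ref{logint}) is $c_\beta=\beta(1-\ln\beta)$, as follows from
$\tanh\ln\beta\le\ln\beta$. With $B_\sigma^\pm=\int'|v|d_\sigma^\pm\,dv$, the two
linear terms of Eq.~(\ref{bal}) therefore sum to at most
\[
-c_\beta(B_e^++B_g^-)+aD+CM_2 .
\]

We bound the remaining terms in turn. Since $X\lesssim LD\lesssim Lx^{1/3}$, the
boundary term $X/t_w$ is $o(xL)$. Equation~(\ref{Z}) gives
$\langle|Z|\rangle\lesssim\langle M_1\rangle+x$, so
$\langle Q\rangle\le o(\langle M_1\rangle+x)$. Each collision changes $X$ by
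$O(L)$, so $\langle\dot X_{\rm coll}\rangle\le C\nu xL$. The background term is
at most $\gamma_{\rm bg}nL$. Because $d_\sigma^+\le1$, the last term of
Eq.~(\ref{bal}) is at most
\[
(\gamma_{\rm bg}n+J)\,[\ln(1+D/a)+CD].
\]
The square bracket is at most $L/3+C$, so the part proportional to $J$ is
outweighed by $-J\psi(U-T_F)\le-J(L-C)$. The part proportional to
$\gamma_{\rm bg}$ is $O(aD)$. Finally,
$aD\lesssim\sqrt{xM_1}\le M_1/\sqrt L+x\sqrt L$. Altogether,
\begin{equation}
c_\beta\langle B_e^++B_g^-\rangle\le
(\gamma_{\rm bg}n+C\nu x)L+o(\langle M_1\rangle+xL).
\label{active}
\end{equation}

It remains to bound $B_g^+$ and $B_e^-$. Consider
$Y_+=\int|v|\rho_ed_e^+\,dv$ and $Y_-=\int|v|\rho_gd_g^-\,dv$. Emission removes
an $e$ particle or a $g$ hole at a rate $O(|v|+D)$, and each collision changes
$Y_\pm$ by $O(1)$. Hence
\begin{align*}
\dot Y_+&\ge W(B_g^+-B_e^+)-C(M_2+DM_1+x),\\
\dot Y_-&\ge W(B_e^--B_g^-)-C(M_2+DM_1+x).
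\end{align*}
Since $Y_\pm\lesssim E$, averaging shows that $\langle B_g^+-B_e^+\rangle$ and
$\langle B_e^--B_g^-\rangle$ are at most $o(\langle M_1\rangle)+O(x)$. Now $M_1$
is bounded by a constant times the sum of $M_2$ and the four $B_\sigma^\pm$.
Together with Eq.~(\ref{active}), this gives $\langle M_1\rangle\lesssim xL$.
Using $E=\sum_\sigma p_\sigma(B_\sigma^++B_\sigma^-)+O(M_2)$, we arrive at
\[
\langle E\rangle\le(p_g+p_e)
\left[\frac{\gamma_{\rm bg}n}{c_\beta}+C\nu x+o(x)\right]L .
\]
Inserting Eqs.~(\ref{match}) and (\ref{Tdef}), $\gamma_{\rm bg}=4kx$, and
$L=\frac12\ln(1/x)$ gives Eqs.~(\ref{R2}) and (\ref{kappa}). This completes
the proof.

The same detuning can prepare the initial condition $T\le\tau_*T_F$. We show
this under the assumption of rapid thermalization made in Ref.~\cite{ISBL}.
Let the trap be deep, and let $\gamma$ at first be small compared with the Raman
and collision rates. Then $f_g$ and $f_e$ equal one Fermi function $f(v)$. Its
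chemical potential is not positive, because the density of states is
nondecreasing. By Eq.~(\ref{edge}), an emission can remove the energy $z=v-w$
exactly when $v\ge b(z)=z^2/4k^2-zp_e/k$. For $z>0$, the rates of removing and
of adding the energy $z$ are thus
\begin{align*}
j(z)&=\frac{\gamma}{4k}\frac{1}{e^{z/T}-1}\int_0^zf\big(b(z)-u\big)\,du,\\
j(-z)&=\frac{\gamma}{4k}\frac{e^{z/T}}{e^{z/T}-1}\int_0^zf\big(b(-z)+u\big)\,du .
\end{align*}
The two arguments are $\bar v\mp s$, with $\bar v=z^2/4k^2\ge0$ and
$s=zp_e/k+u>z$. A Fermi function satisfies
$f(\bar v-s)\ge e^{s/T}f(\bar v+s)$ whenever $\bar v$ is not below the chemical
potential. Hence $j(z)>j(-z)$, and the light cools at every temperature. For
small $x$ the gas goes from $T_F$ to $\tau_*T_F$ in a time bounded independently
of $x$.

We now turn to lower bounds. Consider any trap and any sequence of Raman
transitions, described by rate equations with emission rate at most $\gamma$.
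Let $\nu'$ bound the rate at which collisions fill an empty level, so that
$\nu'=O(\nu)$ above. Let $F$ be the largest occupation of any level. Raman
transitions have equal forward and backward rates and cannot increase $F$. The
squared Franck-Condon factors $\xi_{lm}$ for decay from level $l$ to level $m$
satisfy $\sum_l\xi_{lm}\le1$, so emission fills a level at a rate at most
$\gamma$. Therefore
\[
\dot F\le(\gamma+\nu')(1-F)-\gamma_{\rm bg}F .
\]
After a transient, every level is empty with probability at least
$h=\gamma_{\rm bg}/(\gamma+\nu'+\gamma_{\rm bg})$. In a box or a harmonic trap
this costs an energy of order $hT_F$ per atom, and hence
\begin{equation}
T/T_F\gtrsim\sqrt h .
\label{lower}
\end{equation}
A similar square-root estimate, for heating by trap light, appears in
Ref.~\cite{Onofrio}. At fixed $\nu/\gamma$, Eqs.~(\ref{R2}) and (\ref{lower})
determine the optimal temperature to within a factor $O(\sqrt{\ln(1/x)})$.

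Finally, we consider the setting of Ref.~\cite{ISBL} for a large number $N$ of
atoms per component. Both internal states see the same harmonic potential, their
occupations depend only on energy, and collisions keep the $g$ levels at Fermi
occupations $f_m$. No atoms are discarded, and we neglect background loss from
$|e\rangle$. We allow arbitrary $e$ occupations $\phi_l(t)$ and arbitrary Raman
rates $\Gamma_{lm}(t)\ge0$. Let $w_m$ be the $g$ energies measured from the
chemical potential, and define
\[
R_l=\sum_m\xi_{lm}(1-f_m),\quad
R_l\bar w_l=\sum_m\xi_{lm}(1-f_m)w_m .
\]
With $u_l=T\ln[(1-\phi_l)/\phi_l]$, the entropy of the $e$ atoms obeys
$T\dot S_e=\sum_lu_l\dot\phi_l$. The rate $P$ at which heat leaves the $g$ gas
then satisfies
\begin{align*}
P-T\dot S_e={}&\sum_{l,m}\Gamma_{lm}(f_m-\phi_l)(w_m-u_l)\\
&+\gamma\sum_lR_l\phi_l(u_l-\bar w_l).
\end{align*}
No term of the first sum is positive. We maximize each term of the second sum
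over $\phi_l$. In sustained operation $\dot S_e$ averages to zero, so the mean
cooling power is at most
\begin{equation}
P_*=\gamma T\sum_lR_l\,\Lambda\big(e^{-1-\bar w_l/T}\big),
\label{Pstar}
\end{equation}
where $\Lambda(z)$ is the Lambert function, defined by $\Lambda e^\Lambda=z$.

We evaluate $P_*$ semiclassically for $T\ll T_F$. Let $p_g>k$ be the central
Fermi momentum, $p_e=p_g-k$, and $r_F$ the cloud radius, so that
$N=(p_gr_F)^3/48$. The sum of $\xi_{lm}$ over two energy shells, per unit
energies, is $1/(16\pi^2k)$ times the volume in which $K=1$. For total energies
$\epsilon$ and $\epsilon'$ this is the region where the potential is below
$\epsilon'-(\epsilon-\epsilon'-k^2)^2/4k^2$. Only $e$ shells whose largest final
energy $y$ lies within $O(T)$ of the Fermi level contribute. For them the volume
is $\frac{4\pi}{3}r_F^3[(y-w)p_e/kT_F]^{3/2}$, and $d\epsilon'=(p_e/p_g)\,dy$.
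With ${\cal F}_j(y)=\int_0^\infty z^jdz/(e^{z-y}+1)$ we obtain
\begin{align*}
P_*&\simeq\frac4\pi\,{\cal I}\,\gamma NT_F
\Big(\frac{p_e}{k}\Big)^{5/2}\Big(\frac{T}{T_F}\Big)^{9/2},\\
{\cal I}&=\int_{-\infty}^{\infty}{\cal F}_{3/2}\,
\Lambda\big(e^{-1-y+{\cal F}_{5/2}/{\cal F}_{3/2}}\big)\,dy .
\end{align*}
The integrand decays exponentially at both ends, and a coarse trapezoidal
estimate gives ${\cal I}\approx80$. Background loss heats each component at the
rate $\gamma_{\rm bg}NT_F/4$. Even with both components illuminated, the
sustained temperature therefore obeys, to leading order,
\begin{equation}
\frac{T}{T_F}\ge\Big(\frac{k}{p_e}\Big)^{5/9}
\Big(\frac{\pi x}{16\,{\cal I}}\Big)^{2/9}.
\label{harm}
\end{equation}
The exponent is small because a blocked atom can reach the Fermi surface only
at the center of the trap, and because thermalization turns each deep hole into
many shallow excitations.

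As an illustration take $k=0.4\,p_g$, close to the ratio $0.32$ of
Ref.~\cite{ISBL}. Then $q=2k$, which corresponds to counterpropagating beams,
and $\beta=5/3$, $\kappa=0.70$. The loss rate $1/350$~s$^{-1}$ of that work,
with $\gamma$ equal to its trap frequency $2\pi\times2.4$~kHz, gives
$x=1.9\times10^{-7}$. At this $x$ the harmonic bound (\ref{harm}) is about
$0.007\,T_F$, whereas the leading term of Eq.~(\ref{R2}) for weak collisions is
$0.0012\,T_F$.

These figures compare two asymptotic laws at equal $x$. They are not a
prediction for the cloud of $10^4$ atoms simulated in Ref.~\cite{ISBL}.
Equations~(\ref{kg}) and (\ref{ke}) require the optical rates, the pulse
bandwidth, and the inverse crossing time of the trap to be small compared with
$k_BT/\hbar$, and those parameters do not meet this condition. We have not
evaluated $\tau_*$ or $C$, and our bound on the $o(1)$ term of Eq.~(\ref{R2})
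decreases only logarithmically. The scheme also stores a fraction
$1/(1+\beta^3)$ of the atoms in $|e\rangle$, which is $18\%$ in the example.
These atoms must be stable against inelastic collisions, and must be removed at
the end if a pure ground-state gas is wanted.

In conclusion, a Pauli-blocked Fermi sea in the metastable level, matched to the
ground-state sea through Eq.~(\ref{match}), allows a single Raman frequency to
cool a two-component Fermi gas with no recoil limit. Within the kinetic
description, the temperature sustained against background loss is of order
$T_F\sqrt{x\ln(1/x)}$ or less, with little additional loss. This improves on the
best exponent, $2/9$, available to a thermalized gas in a harmonic trap, and it
is optimal up to the logarithm.

\end{document}
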